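\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Classification and stability of closed $p$-elasticae in space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify closed $p$-elasticae in $\R^n$ and determine their stability, for all $p\in(1,\infty)$ and $n\geq3$. Up to similarity, there is exactly one bounded non-planar entire $p$-elastica for each rotation number in $(0,\frac12)$, and there are no others. The closed ones correspond to the rational rotation numbers. We also show that the once covered circle is the only stable closed $p$-elastica. This extends the classification and stability theorems of Langer and Singer from $p=2$ to every exponent.
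\end{abstract}

\maketitle

\section{Introduction}

For $p\in(1,\infty)$, the \emph{$p$-bending energy} of an immersed curve $\gamma$ in $\R^n$ with curvature $k$ is
\[
\B_p[\gamma]:=\int_\gamma k^p\,ds .
\]
Its critical points at fixed length $\Ll[\gamma]$ are the $p$-elasticae, and $p=2$ gives Euler's elasticae. We parameterize by arclength and write $T:=\gamma'$ and $W:=|\gamma''|^{p-2}\gamma''$.

\begin{definition}
An arclength parameterized curve $\gamma\in W^{2,p}_{\rm loc}(\R;\R^n)$ is an \emph{entire $p$-elastica} if, for some $\lambda\in\R$, the first variation of $\B_p+\lambda\Ll$ vanishes, that is,
\begin{equation}\label{eq:weak}
\int_\R \big(\lambda-(2p-1)k^p\big)\langle T,\eta'\rangle+p\langle W,\eta''\rangle\,ds=0
\qquad\forall\eta\in C_c^\infty(\R;\R^n).
\end{equation}
A \emph{closed $p$-elastica} is a periodic one, regarded as a curve on $\R/L\Z$. It is \emph{stable} if it is a local minimizer of $\B_p$ in $\{\gamma\in W^{2,p}(\R/L\Z;\R^n):|\gamma'|\equiv1\}$.
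\end{definition}

Throughout, similarities include reflections and the parameter changes $s\mapsto\pm s+s_0$.

For $p=2$, Langer and Singer proved that the closed non-planar elasticae are embedded torus knots, exactly one for each rational number in $(0,\frac12)$ \cite{LS84}. They also proved that only the once covered circle is stable in $\R^3$ \cite{LS85}. Their classification uses explicit formulae in terms of elliptic functions, which are not available for general $p$.

For general $p$, Miura and Yoshizawa classified the closed planar $p$-elasticae \cite{MY1} and their stability within the plane \cite{MY2}. Gruen and Miura \cite{GM} showed that a non-planar $p$-elastica is either analytic and three dimensional or of flat-core type. They left open whether the Langer--Singer stability theorem extends to $p\neq2$. Recently Gruen \cite{G} constructed, for every $p$ and all coprime $m,N$ with $N>2m>0$, a closed $p$-elastica which is an $(m,N)$-torus knot on an embedded torus of revolution. He finds a connected set of parameters satisfying one closing condition and shows that the rotation angle takes all intermediate values on it. This gives existence, but it neither gives uniqueness nor excludes other closed solutions.

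\subsection{Main results}

Our first theorem sharpens the structure theorem of \cite{GM} to a complete classification of the bounded curves.

\begin{theorem}\label{thm:bounded}
Let $p\in(1,\infty)$ and $n\geq3$.
\begin{enumerate}
\item Every bounded non-planar entire $p$-elastica in $\R^n$ is analytic and three dimensional, has non-constant periodic curvature, and lies on an embedded torus of revolution. During one minimal period of its curvature it turns about the axis through an angle $2\pi\omega$ with $\omega\in(0,\frac12)$.
\item For every $\omega\in(0,\frac12)$ there is, up to similarity, exactly one such curve $\gamma_\omega$.
\item If $\omega=m/N$ in lowest terms, then $\gamma_\omega$ closes after $N$ periods and is an embedded $(m,N)$-torus knot. If $\omega$ is irrational, then $\gamma_\omega$ is dense in its torus.
\end{enumerate}
\end{theorem}

We call $\omega$ the \emph{rotation number}. Together with the planar classification, Theorem~\ref{thm:bounded} determines all closed critical points.

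\begin{theorem}\label{thm:closed}
Let $p\in(1,\infty)$ and $n\geq3$. Up to similarity and multiple covering, the closed $p$-elasticae in $\R^n$ are exactly the circle, the figure-eight $p$-elastica, and the pairwise non-similar curves $\gamma_\omega$ with rational $\omega\in(0,\frac12)$.
\end{theorem}

Next we answer the stability question of \cite{GM}.

\begin{theorem}\label{thm:stable}
Let $p\in(1,\infty)$ and $n\geq3$. A closed $p$-elastica in $\R^n$ is stable if and only if it is a once covered circle.
\end{theorem}

The existence of the curves $\gamma_{m/N}$ and their embeddedness are due to \cite{G}, although our proof recovers both. What is new in Theorems~\ref{thm:bounded} and~\ref{thm:closed} is uniqueness and the completeness of the list.

The main difficulty is to show that the solutions of the first closing condition form a single curve along which the rotation number is strictly monotone. We do this by showing that all critical points of an auxiliary function of two variables are non-degenerate saddles. A negative direction comes from an explicit deformation which preserves the curvature function, and the same deformation gives instability. A positive direction comes from a hyperbolic equation satisfied by the closing condition as a function of the parameters. We treat that equation by Laplace's classical factorization \cite{D}; its Laplace invariant turns out to have a sign for every $p$.

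\subsection{Applications}

Let $\bar\B_p:=\Ll^{p-1}\B_p$ be the scale invariant energy, and let $\varpi_p^*$ be its value on one lobe of the figure-eight $p$-elastica. The number $2^p\varpi_p^*$ is the Li--Yau threshold for embeddedness in \cite{GM}. It is also the second critical value of $\bar\B_p$.

\begin{corollary}\label{cor:energy}
Let $p\in(1,\infty)$ and $n\geq3$. For coprime $m,N$ with $N>2m>0$, the once covered curve $\gamma_{m/N}$ satisfies
\[
\big(2\pi(N-m)\big)^p<\bar\B_p[\gamma_{m/N}]<(2\pi N)^p .
\]
In particular, $\gamma_{1/3}$ is the unique closed non-planar $p$-elastica of least normalized energy. Every closed $p$-elastica other than the once covered circle satisfies $\bar\B_p\geq2^p\varpi_p^*$, with equality only for the once covered figure-eight.
\end{corollary}

\subsection{Structure of the paper}
Section~\ref{sec:red} reduces the problem to two parameters, and Section~\ref{sec:def} constructs the deformation. In Section~\ref{sec:global} we prove Theorems~\ref{thm:bounded} and~\ref{thm:closed}. Section~\ref{sec:stab} contains the proof of Theorem~\ref{thm:stable}, and Section~\ref{sec:app} that of Corollary~\ref{cor:energy}.

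\section{Conserved quantities and the action}\label{sec:red}

We fix $p$ and set
\[
b:=\frac{p-1}{p}\in(0,1),\qquad \alpha:=\frac{b}{1+b}\in\Big(0,\frac12\Big).
\]
We identify $\R^3$ with $\mathbf C\times\R$ and write $R_\theta$ for the rotation about $e_3$ through the angle $\theta$.

\subsection{Known results}
We use the following facts.
\begin{itemize}
\item[(F1)] \cite[Corollary 2.3, Theorems 1.2--1.4]{GM} Every $p$-elastica is $C^2$. A non-planar $p$-elastica on a compact interval is either analytic and three dimensional with nowhere vanishing curvature and torsion, or of flat-core type. A flat-core curve is a piece of a concatenation of segments parallel to a fixed axis and of loops whose length depends only on $p$ and $\lambda$. Each segment advances along the axis by its length, and each complete loop advances in the same direction by $\frac1{p-1}$ times its length (see \cite[Section 2.2]{MY3}).
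\item[(F2)] \cite[Theorem 5.6]{MY1} The closed planar $p$-elasticae are the circles and the figure-eight $p$-elasticae, possibly multiply covered.
\end{itemize}

Let $\gamma$ be a bounded non-planar entire $p$-elastica. If it is of flat-core type on some interval where it is non-planar, then $k$ has a zero there, so it is of flat-core type on all larger intervals. By (F1) it is then unbounded. Hence $\gamma$ is analytic, has nowhere vanishing curvature and torsion, and may be regarded as a curve in $\R^3$.

\subsection{Reduction to two parameters}
The conservation laws below are those of \cite{LS84} and, for general $p$, of \cite{G}. We derive them in the normalization that we need.

By \eqref{eq:weak} there is a constant vector $F$ with
\begin{equation}\label{eq:EL}
W'=\Big(\frac\lambda p-(1+b)k^p\Big)T-F .
\end{equation}
Thus $(T\times W)'=F\times T$. Since $T\times W$ is $k^{p-1}$ times the binormal and $\gamma$ is non-planar, $F\neq0$. After a dilation and a rotation we have $F=be_3$. Put
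\[
u:=\langle T,e_3\rangle,\qquad h:=\frac{\lambda}{p-1},\qquad v:=h-u .
\]
Multiplying \eqref{eq:EL} by $T$ and using $\langle W',T\rangle=-k^p$ gives the first identity below. The second holds after a translation, with a constant $c$:
\begin{equation}\label{eq:cons}
k^p=v,\qquad T\times W=b\,e_3\times\gamma+c\,e_3 .
\end{equation}
If $c=0$, then $e_3$ is orthogonal to the binormal, and differentiating twice shows that it is orthogonal to the whole Frenet frame. So $c\ne0$, and after a reflection $c>0$. Since $T$ is not constant, $\lambda$ and $F$ are determined by the curve. Hence $(h,c)$ is a similarity invariant.

Now $c=k^{p-2}\langle T\times T',e_3\rangle\neq0$ forces $|u|<1$, so we may write $T=(\sqrt{1-u^2}\,e^{i\varphi},u)$. Then \eqref{eq:cons} and $|T'|=k$ give
\begin{equation}\label{eq:ode}
\varphi'=\frac{c\,v^{1-2b}}{1-u^2},\qquad u'^2=v^{2-4b}(f^2-c^2),\qquad f:=(h-u)^b\sqrt{1-u^2}.
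\end{equation}
Here $h>-1$, and we regard $f$ as a function of $u\in(-1,\min\{1,h\})$, or of $t:=\operatorname{artanh}u$. It tends to zero at both ends, and
\begin{equation}\label{eq:Q}
\partial_t\log f=\frac{Q(u)}{v},\qquad Q(u):=(1+b)u^2-hu-b=(1+b)(u-u_-)(u-u_+).
\end{equation}
We have $Q(-1)=1+h$, $Q(0)=-b$, $Q(1)=1-h$ and $Q(h)=b(h^2-1)$. It follows that $-1<u_-<\min\{0,h\}$ and $u_+>0$. Moreover $u_+$ lies strictly between $1$ and $h$, except that $u_+=1$ if $h=1$. So $u_-$ is the only critical point of $f$, a non-degenerate maximum. Let $f_{\max}=f_{\max}(h)$ be its value.

If $u$ were constant, boundedness would give $u\equiv0$, and $\gamma$ would be planar. Hence $(h,c)$ belongs to
\[
\cD:=\{(h,c):h>-1,\ 0<c<f_{\max}(h)\},
\]
and the analytic function $u$ oscillates periodically between the two simple roots $u_1<u_2$ of $f=c$.

Conversely, every $(h,c)\in\cD$ comes from a non-planar entire $p$-elastica. Indeed, on $\{|T|=1,\ \langle T,W\rangle=0,\ W\neq0\}$ the system
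\[
T'=|W|^{\frac{2-p}{p-1}}W,\qquad W'=-|W|^{\frac p{p-1}}T-b(e_3-uT)
\]
conserves $|W|^{p/(p-1)}+u$ and $\langle T\times W,e_3\rangle$. Choose initial data for which these equal $h$ and $c$, with $u=u_-$. Then $c\leq|W|\leq(h+1)^b$, so the solution is global, and it solves \eqref{eq:EL}. It is non-planar because the third component $cv^{-b}$ of the binormal is not constant.

At a point where $u=u_1$, the pair $(T,W)$ is determined by $(h,c)$ up to a rotation about $e_3$. So the curve is unique up to congruence and a shift of the parameter. We normalize $u(0)=u_1$ and $\varphi(0)=0$. Let $\ell$ be the minimal period of $u$, write $\oint$ for the integral over one period, and set
\[
\beta:=\oint\varphi'\,ds .
\]
By uniqueness and \eqref{eq:cons},
\begin{equation}\label{eq:sym}
T(s+\ell)=R_\beta T(s),\qquad \gamma(s+\ell)=R_\beta\gamma(s)+\Big(\oint u\,ds\Big)e_3 .
\end{equation}
Therefore the similarity classes of bounded non-planar entire $p$-elasticae are in bijection with
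\[
\cZ:=\Big\{(h,c)\in\cD:\oint u\,ds=0\Big\}.
\]
On $\cZ$ we have $u_1<0<u_2<h$, and in particular $h>0$.

\begin{lemma}\label{lem:torus}
For $(h,c)\in\cZ$ the curve $\gamma$ lies on an embedded torus of revolution. In one period it goes once around the meridian, injectively, and its polar angle changes by $\beta-2\pi$.
\end{lemma}

\begin{proof}
Let $r:=|\gamma_1+i\gamma_2|$. By \eqref{eq:cons} we have $b^2r^2=v^{2b}-c^2$ and
\[
ib(\gamma_1+i\gamma_2)=-\frac{cu+iv^{2b-1}u'}{\sqrt{1-u^2}}\,e^{i\varphi}.
\]
Since $u_1<0<u_2$, the numerator never vanishes and winds once clockwise per period. This gives $r>0$ and the change of the polar angle.

On each half period $r$ is strictly monotone. Since $u$ is even, $\gamma_3(0)=\gamma_3(\ell/2)=\gamma_3(\ell)$. Also $\gamma_3$ is strictly convex on $(0,\ell/2)$ and strictly concave on $(\ell/2,\ell)$. Finally $\gamma_3'=u\neq0$ wherever $r'=0$. Thus $(r,\gamma_3)$ is a regular simple closed curve of period $\ell$.
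\end{proof}

\subsection{The action}
Let $\psi:=\log(f/c)$. Let $S(\psi):=2\sqrt{e^{2\psi}-1}$ for $\psi>0$ and $S(\psi):=0$ otherwise. On $\cD$ we define
\[
J:=\int S(\psi)\,dt=\frac2c\int_{u_1}^{u_2}\frac{\sqrt{f^2-c^2}}{1-u^2}\,du,\qquad D:=-bc\,\partial_c,\qquad K:=DJ-hJ_h .
\]
Unless stated otherwise, $\partial_h$ is taken at fixed $c$. We have $D\psi=b$ and $\psi_h=b/v$. Moreover \eqref{eq:ode} gives $\beta=\int(S'-S)(\psi)\,dt$. Hence
\begin{equation}\label{eq:first}
DJ=b(J+\beta)=\frac bc\oint k^p\,ds,\qquad K=-b\int S'(\psi)\frac uv\,dt=-\frac bc\oint u\,ds .
\end{equation}
In particular $\cZ=\{K=0\}$.

To remove the singularities at the endpoints, put $E:=1-c^2/f_{\max}^2\in(0,1)$. Introduce the Morse coordinate $x\in(-1,1)$, increasing in $u$, by $f^2=f_{\max}^2(1-x^2)$. By \eqref{eq:Q},
\[
\mu(x,h):=(1-x^2)\frac{\partial t}{\partial x}=-\frac{xv}{Q(u)},
\]
and this function is positive and analytic. Substituting $x=\sqrt E\sin\chi$, with all integrals over $\chi\in(-\frac\pi2,\frac\pi2)$, we obtain
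\begin{equation}\label{eq:morse}
\begin{gathered}
\beta=2\sqrt{1-E}\int\frac{\mu\,d\chi}{1-x^2},\qquad J+\beta=\frac2{\sqrt{1-E}}\int\mu\,d\chi,\\
K=\frac{2b}{\sqrt{1-E}}\int\frac{xu}{Q(u)}\,d\chi .
\end{gathered}
\end{equation}
The integrals are even in $\sqrt E$. So $J$, $\beta$ and $K$ are analytic in $(h,E)\in(-1,\infty)\times[0,1)$, and $K>0$ at $E=0$.

\begin{lemma}\label{lem:vertical}
For each $h$ there is at most one $E$ with $K(h,E)=0$, and $DK<0$ at every zero. For $h=1$ there is a zero.
\end{lemma}

\begin{proof}
Let $g(x):=u/Q(u)$. Since $(u/Q)_u=-((1+b)u^2+b)/Q^2$, we have $g'<0$ for $x\neq0$. Also $xg$ is analytic, so $x^2g'$ is bounded near $0$. By \eqref{eq:morse}, $K$ is a positive multiple of
\[
I:=\int\sin\chi\;g(\sqrt E\sin\chi)\,d\chi,
\]
and
\[
\partial_EI=\frac1{2\sqrt E}\int\sin^2\chi\;g'(\sqrt E\sin\chi)\,d\chi<0 .
\]
As $D=2b(1-E)\partial_E$, the first two assertions follow. For $h=1$, monotone convergence gives
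\[
\lim_{E\to1}I=-\frac1{f_{\max}}\int_{-1}^1\frac{u(1-u)^{b-1}}{\sqrt{1-u^2}}\,du\in[-\infty,0),
\]
where the sign comes from $b<1$. Since $K>0$ at $E=0$, there is a zero.
\end{proof}

\section{A deformation preserving the curvature}\label{sec:def}

Fix $(h,c)\in\cZ$. We stretch the third component of $T$, which keeps the condition $\oint u\,ds=0$, and adjust $\varphi$ so that the curvature is unchanged. Put
\[
\zeta:=\frac u{\sqrt{1-u^2}},\qquad a:=\frac{v^{2b}}{c^2}-1 .
\]
For small $|\eps|$ define $T_\eps:=(\sqrt{1-u_\eps^2}\,e^{i\varphi_\eps},u_\eps)$ by
\[
u_\eps:=\sqrt{1+\eps}\;u,\qquad \varphi_\eps':=\frac{\sqrt{1-\eps a}}{1-\eps\zeta^2}\,\varphi',\qquad\varphi_\eps(0):=0 .
\]

\begin{proposition}\label{prop:def}
We have $|T_\eps'|=k$, and there is $\sigma>0$ such that
\[
\beta_\eps:=\oint\varphi_\eps'\,ds=\beta+\sigma\eps^2+O(\eps^3).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:ode} we have $u'^2=k^2(1-u^2-c^2v^{-2b})$ and $(1-u^2)\varphi'=kcv^{-b}$. Also $1-u_\eps^2=(1-u^2)(1-\eps\zeta^2)$. Hence
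\[
k^2(1-u_\eps^2)-u_\eps'^2=k^2c^2v^{-2b}(1-\eps a)=(1-u_\eps^2)^2\varphi_\eps'^2,
\]
which says that $|T'_\eps|=k$. Expanding in $\eps$,
\[
\beta_\eps=\beta+\eps\oint\Big(\zeta^2-\frac a2\Big)d\varphi+\eps^2\oint\Big(\zeta^4-\frac{a\zeta^2}2-\frac{a^2}8\Big)d\varphi+O(\eps^3).
\]
Regard $a$ as a function of $\zeta$, and let a dot denote $d/d\varphi$. Then \eqref{eq:ode} gives
\[
\dot\zeta^2=a-\zeta^2,\qquad\ddot\zeta=-\zeta+\frac{a_\zeta}2,\qquad \zeta a_\zeta\,d\varphi=-\frac{2b}c\,u\,ds .
\]
The first two equations imply
\begin{align*}
\zeta^2-\frac a2&=\frac14\,\zeta a_\zeta-\frac12\,\frac d{d\varphi}(\zeta\dot\zeta),\\
\zeta^4-\frac{a\zeta^2}2-\frac{a^2}8&=\frac3{16}\,a\,\zeta a_\zeta-\frac d{d\varphi}\Big(\frac14\zeta^3\dot\zeta+\frac18a\zeta\dot\zeta\Big).
\end{align*}
Since $\oint u\,ds=0$, the linear term vanishes and
\[
\sigma=-\frac{3b}{8c}\oint au\,ds=\frac{3b}{8c^3}\oint u\,\big(h^{2b}-(h-u)^{2b}\big)\,ds>0 .\qedhere
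\]
\end{proof}

\section{Global structure of the closing set}\label{sec:global}

For $y\in\R$ we introduce the vector field
\[
V_y:=D-(h-y)\partial_h,\qquad\text{so that}\qquad V_y\psi=\frac{b(y-u)}v .
\]
It is affine in $y$, and two fields with different $y$ are linearly independent. Note that $V_h=D$ and $K=V_0J$. We write $v_\pm:=h-u_\pm$ and $V_\pm:=D-v_\pm\partial_h$, where now $u_\pm=u_\pm(h)$.

\subsection{A hyperbolic equation}
By \eqref{eq:Q} we have $u_+u_-=-\alpha$, $v_++v_-=(1+\alpha)h$ and $v_+v_-=\alpha(h^2-1)$. Let
\[
\cP:=D^2-(v_++v_-)D\partial_h+v_+v_-\partial_h^2 .
\]

\begin{lemma}\label{lem:pde}
On $\cD$ we have
\begin{equation}\label{eq:pde}
\cP J=\alpha(DJ-2hJ_h),\qquad \cP K=(2+\alpha)DK-4\alpha hK_h-2\alpha K .
\end{equation}
\end{lemma}

\begin{proof}
First replace $S$ by a smooth function vanishing on $(-\infty,0]$. We use $(v-v_+)(v-v_-)=Q(u)/(1+b)$ and $\psi_t=Q(u)/v$, and integrate by parts with $\partial_t(1/v)=(1-u^2)/v^2$:
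\begin{align*}
\cP J&=b\alpha\int\frac{S''(\psi)\psi_t}v\,dt-b\alpha(h^2-1)\int\frac{S'(\psi)}{v^2}\,dt\\
&=-b\alpha\int S'(\psi)\frac{h^2-u^2}{v^2}\,dt
=b\alpha\int S'(\psi)\Big(1-\frac{2h}v\Big)dt=\alpha(DJ-2hJ_h).
\end{align*}
The actual $S$ is a locally uniform limit of such functions. So the equation holds for $J$ in the sense of distributions, and hence classically.

With $\Theta:=h\partial_h$ it reads $(D-\alpha\Theta-\alpha)(D-\Theta)J=\alpha J_{hh}$. Apply $D-\Theta-2$ and use $(D-\Theta-2)\partial_h^2=\partial_h^2(D-\Theta)$. This gives $(D-\Theta-2)(D-\alpha\Theta-\alpha)K=\alpha K_{hh}$, which is the second equation.
\end{proof}

We now replace $h\in(-1,\infty)$ by $z:=u_-^2\in(0,1)$. Then $u_-=-\sqrt z$, $u_+=\alpha/\sqrt z$, and
\[
h=\frac{\alpha-z}{(1-\alpha)\sqrt z},\quad v_-=\frac{\alpha(1-z)}{(1-\alpha)\sqrt z},\quad v_+=\frac{\alpha^2-z}{(1-\alpha)\sqrt z},\quad \frac{dv_-}{dh}=\frac{\alpha(1+z)}{\alpha+z}.
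\]
So $h$ is decreasing in $z$, and $h=1$ corresponds to $z=\alpha^2$. Since $V_yE=2b(1-E)(y-u_-)/v_-$, in the coordinates $(z,E)$ we have
\begin{equation}\label{eq:V}
V_-=\frac{2\alpha z(1-z)}{\alpha+z}\,\partial_z,\qquad
V_+=\frac{2z(\alpha^2-z)}{\alpha+z}\,\partial_z+\frac{2(\alpha+z)(1-E)}{1-z}\,\partial_E .
\end{equation}
By a \emph{characteristic} we mean an integral curve of $V_+$. Characteristics solve
\[
\frac{dz}{dE}=\frac{z(1-z)(\alpha^2-z)}{(\alpha+z)^2(1-E)} .
\]
Hence each is a graph over all of $0\leq E<1$ and stays in one of the sets $\{h<1\}$, $\{h=1\}$, $\{h>1\}$. In the first set, $h$ increases with $E$. We call $P\in\cZ$ a \emph{first zero} if $K>0$ on the part of its characteristic before $P$.

\begin{proposition}\label{prop:laplace}
At every first zero, $V_-K>0$.
\end{proposition}

\begin{proof}
We have $V_+V_-K=\cP K+v_+\frac{dv_-}{dh}K_h$. Insert \eqref{eq:pde}, together with $DK=V_-K+v_-K_h$ and $K_h=(V_+K-V_-K)/(u_+-u_-)$. This gives
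\[
V_+V_-K=(2+\alpha)V_-K-2\alpha K+A\,(V_+K-V_-K),
\]
where
\[
A=\frac{(2+\alpha)v_-+v_+\frac{dv_-}{dh}-4\alpha h}{u_+-u_-}=\frac{\alpha(z^2+z+2\alpha)}{(\alpha+z)^2}.
\]
Therefore $Y:=V_-K-AK$ satisfies
\begin{equation}\label{eq:transport}
V_+Y=(2+\alpha-A)Y+\Lambda K,\qquad\Lambda:=(2-A)(A-\alpha)-V_+A .
\end{equation}
We compute
\begin{gather*}
2-A=\frac{z\,(3\alpha+(2-\alpha)z)}{(\alpha+z)^2},\qquad A-\alpha=\frac{\alpha\,((1-2\alpha)z+\alpha(2-\alpha))}{(\alpha+z)^2},\\
-V_+A=\frac{2\alpha z(\alpha^2-z)((1-2\alpha)z+3\alpha)}{(\alpha+z)^4}.
\end{gather*}
Since $\alpha<\frac12$, these combine to
\[
\Lambda=\frac{\alpha^2z(1-z)\big(3\alpha(2+\alpha)+(1-2\alpha)z\big)}{(\alpha+z)^4}>0 .
\]

Next we find $Y$ at $E=0$. At $u=u_-$, \eqref{eq:Q} gives $-\psi_{tt}=(\alpha+z)/\alpha$, so $\mu(0,h)=\sqrt{\alpha/(\alpha+z)}$. By \eqref{eq:morse},
\[
K|_{E=0}=\frac{2\pi\sqrt\alpha\;z}{(1-z)\sqrt{\alpha+z}},\qquad\text{hence}\qquad
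V_-\log K|_{E=0}=\frac{2\alpha}{\alpha+z}-\frac{\alpha z(1-z)}{(\alpha+z)^2}=A .
\]
Thus $Y=0$ at $E=0$. Along a characteristic, \eqref{eq:transport} is a linear equation with zero initial value, and its source is positive before the first zero. So at that point $V_-K=Y>0$.
\end{proof}

\subsection{The Hessian at a zero}
Let $P\in\cZ$ and $\beta_0:=\beta(P)$. Near $P$ define
\[
\rho:=ch^{-b},\qquad\Psi:=\rho\,(J+\beta_0).
\]
We have $V_y\rho=-by\rho/h$ and $V_yJ=K+yJ_h$, and $hJ_h=b(J+\beta)-K$ by \eqref{eq:first}. Hence
\begin{equation}\label{eq:dPsi}
\rho^{-1}V_y\Psi=\Big(1-\frac yh\Big)K+\frac{by}h(\beta-\beta_0).
\end{equation}
So $P$ is a critical point of $\Psi$. Let $\cH$ be $\rho^{-1}$ times its Hessian at $P$. By \eqref{eq:dPsi}, for every tangent vector $X$ at $P$,
\begin{equation}\label{eq:HX}
\cH(V_0,X)=XK,\qquad\cH(V_h,X)=b\,X\beta .
\end{equation}
The function $H(y,y'):=\cH(V_y,V_{y'})$ is symmetric and affine in each variable.

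\begin{lemma}\label{lem:H}
At every $P\in\cZ$:
\begin{enumerate}
\item $H(0,h)<0$;
\item $H(u_+,u_-)<0$;
\item $\cH$ takes a negative value.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:HX} and Lemma~\ref{lem:vertical}, $H(0,h)=DK<0$.

(2) At $P$ we have $G:=DJ=hJ_h=b(J+\beta_0)>0$. Thus $V_\pm J=u_\pm G/h$, and $\cP J=-\alpha G$ by \eqref{eq:pde}. Also $\cP\rho=(b\alpha-b^2/h^2)\rho$. Since $P$ is critical,
\begin{align*}
\rho\,H(u_+,u_-)=\cP\Psi&=\rho\,\cP J+V_+\rho\,V_-J+V_-\rho\,V_+J+(J+\beta_0)\cP\rho\\
&=\rho\,G\Big(-\alpha+\frac{2b\alpha}{h^2}+\alpha-\frac b{h^2}\Big)=-\frac{b(1-2\alpha)\rho\,G}{h^2}<0 .
\end{align*}

(3) Differentiating $\psi(u_i)=0$ shows that $V_yu_i$ is a non-zero multiple of $y-u_i$. So $(h,c)\mapsto(u_1,u_2)$ is a local diffeomorphism. Let $P_\eps=(h_\eps,c_\eps)$ be the smooth path through $P$ whose turning values are $\sqrt{1+\eps}\,u_1$ and $\sqrt{1+\eps}\,u_2$.

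Take $T_\eps$ from Section~\ref{sec:def} and set $f_\eps:=(h_\eps-u_\eps)^b\sqrt{1-u_\eps^2}$. In one period $u_\eps$ runs once back and forth between these turning values. The Cauchy--Schwarz inequality, $|T_\eps'|=k$, H\"older's inequality and $\oint u_\eps\,ds=0$ give
\begin{align*}
c_\eps\big(J(P_\eps)+\beta_\eps\big)&=\oint\bigg(\frac{\sqrt{f_\eps^2-c_\eps^2}}{1-u_\eps^2}\,|u_\eps'|+c_\eps\varphi_\eps'\bigg)ds\\
&\leq\oint(h_\eps-u_\eps)^b\,k\,ds\leq(h_\eps\ell)^b\Big(\oint k^p\,ds\Big)^{1/p}.
\end{align*}
At $\eps=0$ both sides equal $\oint k^p\,ds=h\ell$, by \eqref{eq:first}. Dividing by $h_\eps^b$, we obtain
\[
\Psi(P_\eps)+\rho(P_\eps)(\beta_\eps-\beta_0)\leq\Psi(P).
\]
With $X:=\frac d{d\eps}P_\eps|_{\eps=0}$, Proposition~\ref{prop:def} now yields $\cH(X,X)\leq-2\sigma<0$.
\end{proof}

\begin{lemma}\label{lem:allfirst}
Every point of $\cZ$ is a first zero.
\end{lemma}

\begin{proof}
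\textbf{Case $h\geq1$.} We claim that $V_+K=H(0,u_+)<0$ at every zero with $h\geq1$. Then $K$ vanishes at most once on each characteristic in $\{h\geq1\}$, as required.

For $h=1$ we have $u_+=h$, and the claim is Lemma~\ref{lem:H}(1). For $h>1$ we have $u_-<0<u_+<h$. Suppose that $H(0,u_+)\geq0$. By Lemma~\ref{lem:H}(1), the affine function $H(0,\cdot)$ is strictly decreasing. By Lemma~\ref{lem:H}(2), $H(\cdot,u_+)$ is strictly increasing. Hence both $H(0,0)$ and $H(u_+,u_+)$ exceed $H(0,u_+)\geq0$. So $\cH$ is positive definite, contradicting Lemma~\ref{lem:H}(3).

\textbf{Case $h<1$.} Let $(h_0,E_0)$ be a zero with $h_0<1$. The zeros with $h\leq h_0$ and $E\leq E_0$ form a compact set, since all zeros have $h>0$. Choose $P_1=(h_1,E_1)$ in this set with $E_1$ minimal. Before $P_1$, its characteristic has $h<h_1$ and $E<E_1$. So $P_1$ is a first zero.

By Proposition~\ref{prop:laplace} and \eqref{eq:V}, $\partial_zK>0$ at $P_1$, and $\partial_EK<0$ by Lemma~\ref{lem:vertical}. Near $P_1$ the set $\cZ$ is therefore a graph on which $E$ strictly decreases with $h$. Minimality forces $h_1=h_0$, and then $E_1=E_0$ by Lemma~\ref{lem:vertical}.
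\end{proof}

\subsection{Monotonicity of the rotation angle}

\begin{proposition}\label{prop:mono}
There is $h_*\in[0,1)$ such that $\cZ$ is the graph of a decreasing analytic function $E=E_*(h)$ over $(h_*,\infty)$. The map $h\mapsto\beta(h,E_*(h))$ is an increasing analytic diffeomorphism onto $(\pi,2\pi)$.
\end{proposition}

\begin{proof}
\textbf{Step 1: $\cZ$ is connected.} By Lemma~\ref{lem:vertical}, $\cZ$ is the graph of an analytic function $E_*$ on an open set $U\subset(0,\infty)$ containing $1$. By Lemma~\ref{lem:allfirst} and Proposition~\ref{prop:laplace}, $V_-K>0$ on $\cZ$, so $E_*'<0$.

At a finite right endpoint of a component of $U$, the function $E_*$ would have a limit in $[0,1)$. This limit would be a zero of $K$, hence positive, and so the endpoint would belong to $U$. Therefore $U=(h_*,\infty)$ with $0\leq h_*<1$. The same argument shows that $E_*(h)\to1$ as $h\downarrow h_*$.

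\textbf{Step 2: $\beta$ has no critical point on $\cZ$.} At $P\in\cZ$ we have $H(0,u_-)=V_-K>0$ and $H(u_+,u_-)<0$. As $u_-<0<u_+$, it follows that $H(u_-,u_-)>0$. By Lemma~\ref{lem:H}(3), $\cH$ is indefinite, and so it is non-degenerate. If $X$ is tangent to $\cZ$ and $X\beta=0$, then \eqref{eq:HX} shows that $X\in\ker\cH$. Thus $X=0$.

\textbf{Step 3: the limits.} The measure
\[
\frac{\sqrt{1-E}}{1-E\sin^2\chi}\,d\chi
\]
on $(-\frac\pi2,\frac\pi2)$ has mass $\pi$. As $E\to1$, it concentrates equally at the two endpoints. For $|h|<1$, neither $Q(-1)$ nor $Q(h)$ vanishes. Hence $\mu=-xv/Q(u)$ extends continuously to $(x,h)\in[-1,1]\times(-1,1)$, with $\mu(-1,h)=1$ and $\mu(1,h)=0$. By \eqref{eq:morse}, $\beta\to\pi$ as $h\downarrow h_*$.

The function $h^{-b}f=(1-u/h)^b\sqrt{1-u^2}$ is analytic in $1/h$ near $0$, and so is its Morse coordinate, which equals $u$ at $1/h=0$. Therefore
\begin{equation}\label{eq:hinfty}
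h^{-b}f_{\max}\to1,\qquad\mu\to1\ \text{ locally uniformly in }x\in(-1,1),\qquad\text{as }h\to\infty .
\end{equation}
Since $E_*(h)\leq E_*(1)<1$ for $h\geq1$, \eqref{eq:morse} gives $\beta\to2\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
By Section~\ref{sec:red}, the similarity classes in question correspond bijectively to the points of $\cZ$. By Proposition~\ref{prop:mono}, $\omega:=1-\beta/(2\pi)$ maps $\cZ$ bijectively onto $(0,\frac12)$. Lemma~\ref{lem:torus} then gives (1) and (2).

The same lemma shows that, in the coordinates $(s\bmod\ell,\theta)$ on the torus, $\gamma$ is the graph of a function with $\theta(s+\ell)=\theta(s)-2\pi\omega$. This gives (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Apply (F2) to planar curves and Theorem~\ref{thm:bounded} to non-planar ones.
\end{proof}

\section{Stability}\label{sec:stab}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
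By Fenchel's theorem and H\"older's inequality, the once covered circle is a global minimizer. We show that every other curve in Theorem~\ref{thm:closed} is unstable already in $\R^3$. We perturb the tangent $T$. Any $L$-periodic unit field $\tilde T$ with $\int_0^L\tilde T\,ds=0$ integrates to an admissible curve.

\textbf{Non-planar curves.} Here $\beta\in(\pi,2\pi)$, and $L=j\ell$ for an integer $j$ with $j\beta\in2\pi\Z$. In the notation of Section~\ref{sec:def}, set
\[
\tilde T_\eps:=\Big(\sqrt{1-u_\eps^2}\,\exp\Big(i\frac\beta{\beta_\eps}\varphi_\eps\Big),\,u_\eps\Big).
\]
Then $\tilde T_\eps(s+\ell)=R_\beta\tilde T_\eps(s)$, so $\tilde T_\eps$ is $L$-periodic. Its third component has mean zero. So does its horizontal part, because $\sum_{q=0}^{j-1}e^{iq\beta}=0$. Clearly $\tilde T_\eps\to T$ smoothly as $\eps\to0$. For small $\eps\neq0$ we have $\beta_\eps>\beta$ by Proposition~\ref{prop:def}. Hence $|\tilde T_\eps'|<|T_\eps'|=k$ everywhere, and the energy strictly decreases.

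\textbf{Figure-eights.} By the formulae of \cite{MY1}, a figure-eight consists of an even number of closed lobes of some length $\ell$. After a rigid motion, its tangent is $T=(\sin\vartheta,0,-\cos\vartheta)$, where $\vartheta\in C^1$, $\vartheta(s+\ell)=-\vartheta(s)$, and $\vartheta$ increases strictly on $[0,\ell]$ from $-\vartheta_0$ to $\vartheta_0<\pi$. Since $\int_0^\ell\cos\vartheta\,ds=0$, we have $\vartheta_0>\frac\pi2$.

For small $\delta>0$, tilt the first lobe about $e_1$ to obtain the tangent
\[
T^\delta:=(\sin\vartheta-i\sin\delta\cos\vartheta,\ -\cos\delta\cos\vartheta)\qquad\text{on }[0,\ell].
\]
Write its horizontal part as $r_\delta e^{i\phi_\delta}$. Then $r_\delta^2\phi_\delta'=\vartheta'\sin\delta$, and $\phi_\delta$ increases from $\pi-\nu$ to $2\pi+\nu$, where $\nu:=\arctan(|\cot\vartheta_0|\sin\delta)>0$. Define $\tilde T^\delta$ on $[0,\ell]$ by replacing $\phi_\delta$ with
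\[
\tilde\phi_\delta:=\frac{3\pi}2+\frac\pi{\pi+2\nu}\Big(\phi_\delta-\frac{3\pi}2\Big),
\]
which runs from $\pi$ to $2\pi$. Extend it continuously by $\tilde T^\delta(s+\ell)=R_\pi\tilde T^\delta(s)$, a symmetry which $T$ also has.

The field $\tilde T^\delta$ has mean zero over two lobes, and its energy is strictly smaller than that of $T$. Moreover $|\tilde\phi_\delta-\phi_\delta|\leq\nu$ and $r_\delta|\tilde\phi_\delta'-\phi_\delta'|\leq\nu\,r_\delta\phi'_\delta\leq\nu k$. Hence $\tilde T^\delta\to T$ in $W^{1,\infty}$ as $\delta\to0$.

\textbf{Multiply covered circles.} This case is known; we recall the cut-and-paste argument of \cite{MY2}. Rotate one turn of the circle through a small angle about the tangent line at its base point. The new curve is $W^{2,p}$-close to the old one and has the same energy, but it is not $C^2$. If the circle were a local minimizer, the new curve would be one too. By the multiplier rule it would be a closed $p$-elastica, contradicting (F1).
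\end{proof}

\section{Applications}\label{sec:app}

\begin{proof}[Proof of Corollary~\ref{cor:energy}]
On $\cZ$ put $\Phi:=\rho(J+\beta)$. By \eqref{eq:first} we have $c(J+\beta)=\oint k^p\,ds=h\ell$. Thus $\Phi^p=\ell^{p-1}\oint k^p\,ds$, and
\[
\bar\B_p[\gamma_{m/N}]=(N\Phi)^p .
\]
Regard $\Phi$ as a function of $\beta\in(\pi,2\pi)$. Since $d\Psi=0$ at the point under consideration, and $J>0$,
\[
0<\frac{d\Phi}{d\beta}=\rho<\frac\Phi\beta .
\]
So $\Phi$ is strictly increasing and $\Phi/\beta$ is strictly decreasing. By \eqref{eq:morse} and \eqref{eq:hinfty}, $\Phi=2h^{-b}f_{\max}\int\mu\,d\chi\to2\pi$ as $\beta\to2\pi$. Hence $\beta<\Phi<2\pi$. Inserting $\beta=2\pi(1-m/N)$ gives the two bounds.

For $(m,N)=(1,3)$ the energy lies strictly between $(4\pi)^p$ and $(6\pi)^p$. All other pairs have $N-m\geq3$, so their energy exceeds $(6\pi)^p$. Covering a curve $j$ times multiplies $\bar\B_p$ by $j^p$. This proves the assertion on $\gamma_{1/3}$.

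Finally, the lobe of the figure-eight is the unique minimizer of $\bar\B_p$ among curves whose endpoints coincide \cite[Section 5.1]{GM}. Comparison with a circle gives $2^p\varpi_p^*<(4\pi)^p$. All multiply covered circles and all closed non-planar $p$-elasticae have energy at least $(4\pi)^p$, while the $j$-fold figure-eight has energy $(2j)^p\varpi_p^*$. The last assertion now follows from Theorem~\ref{thm:closed}.
\end{proof}

\end{document}
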